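\documentclass{article}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{mathtools}
\usepackage{hyperref}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ltau}{\underline{\tau}}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\covol}{covol}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

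\title{On functions determined by Gabor magnitude sampled on unstructured sets and on lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Wellershoff proved that an entire function of small exponential type is determined, among entire functions of second order, by its modulus on a sufficiently dense uniformly discrete set that contains two suitable sequences on parallel rays. We remove the rays. To each sampling set $\Lambda$ we attach a width $w(\Lambda)$, which is at most twice its covering radius. We prove that a function is determined whenever its zeroes have logarithmic density below $1/w(\Lambda)$, and in particular whenever its indicator diagram has perimeter below $2\pi/w(\Lambda)$. Both constants are sharp. For lattices we also remove the restriction on the type: we find all pairs of functions of exponential type whose moduli agree at all but finitely many points of a lattice. This gives the critical type of every lattice.
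\end{abstract}

\paragraph{Keywords} Phase retrieval, Gabor transform, exponential type, indicator diagram, logarithmic derivative, exponential sums, sampling

\section{Introduction}

This paper is about pairs of entire functions $f,g$ whose moduli agree on a discrete set $\Lambda \subset \bbC$. We write $f \sim g$ if $f = cg$ for a constant $c$ of modulus one, and we ask when $\abs{f} = \abs{g}$ on $\Lambda$ forces $f \sim g$.

The question is the complex analytic form of \emph{Gabor phase retrieval}, in which a signal $f \in L^2(\bbR)$ is to be identified from samples of $\abs{\calG f}$, where
\[
\calG f(x,\omega) := 2^{1/4}\int_\bbR f(t)\,\rme^{-\pi(t-x)^2-2\pi\rmi t\omega}\dd t .
\]
No lattice identifies all signals \cite{AW}. One therefore wants to know which signals a given sampling set does identify.

The main theorem of Wellershoff \cite{W} gives the following answer (see Section~\ref{sec:notation} for the notation). Let $g$ have exponential type $\kappa$, and let $\Lambda$ be uniformly discrete with $D^-(\Lambda) > 2\ltau(f)/\pi$. Suppose that $\Lambda$ contains two sequences on parallel rays at distance $a$, where $2\kappa a < \pi$, and that both sequences satisfy the density condition of Fuchs' uniqueness theorem for type $2\kappa$. Then $\abs f = \abs g$ on $\Lambda$ implies $f\sim g$.

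This theorem needs infinitely many exactly collinear samples, a property that arbitrarily small perturbations destroy. Even on lattices it applies only to small types, and its bound on $\kappa$ was shown to be sharp for rectangular lattices. We give sharp criteria that need no collinear samples, and we treat all exponential types on all lattices.

\subsection{Earlier work on sampled Gabor phase retrieval}

Counterexamples on equidistant parallel lines, and hence on lattices, were found by Alaifari and Wellershoff \cite{AW} and, for general windows, by Grohs and Liehr \cite{GL}. They arise from conjugating the coefficients of a linear combination of shifted windows. The pairs of second order entire functions whose moduli agree on a full family of equidistant lines are described in \cite{W2}; see also \cite{Liehr}. Those arguments use reflection in the lines, which is not available if the moduli agree only on a lattice.

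On the positive side, the Gaussian is identified by $a\bbZ^2$ for $a<1$ \cite{ABSW}. Besides the theorem quoted above, \cite{W} shows that no rays are needed when $g$ is a polynomial times an exponential. Uniqueness for all signals is known for specially designed sets, such as the power lattices classified by Chen, Lu and Sun \cite{CLS} and the uniformly discrete sets constructed by de Dios Pont, Greilhuber, Liehr and Taylor \cite{DGLT}. These last results do not say which signals are identified by a lattice or by an arbitrary prescribed set.

\subsection{Main results}

A \emph{grating of spacing} $a>0$ is the image of $a\bbZ+\rmi\bbR$ under a rigid motion. Call $a$ \emph{admissible} for $\Lambda$ if, for all $R,\epsilon>0$, there are a disc $B$ of radius $R$ and a grating $\Gamma$ of spacing $a$ such that every point of $\Lambda\cap B$ lies within $\epsilon$ of $\Gamma$. The \emph{width} of $\Lambda$ is
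\[
w(\Lambda) := \sup\{a>0 : a \text{ is admissible for } \Lambda\},
\]
with $\sup\emptyset := 0$ and $1/0 := \infty$. If every closed disc of radius $\rho$ meets $\Lambda$, then
\begin{equation}\label{eq:cover}
w(\Lambda)\le 2\rho ,
\end{equation}
because such a disc fits between two lines of any grating of spacing larger than $2\rho$. So every set with $D^-(\Lambda)>0$ has finite width.

For a nonzero entire function $g$ with zeroes $z_j$, listed with multiplicity, put
\[
d(g) := \liminf_{R\to\infty}\frac1{\log R}\sum_{1\le\abs{z_j}<R}\frac1{\abs{z_j}} .
\]
If $g$ has $n(r)$ zeroes in $B_r$, then $d(g)\le\limsup_{r\to\infty} n(r)/r$. When $g$ has exponential type, $I_g$ denotes its indicator diagram and $\per(I_g)$ the perimeter of $I_g$. For such functions, our main result reads as follows.

\begin{theorem}[Main theorem; cf.~Theorem~\ref{thm:main}]\label{thm:intro}
Let $f$ be entire, let $g\neq0$ be of exponential type, and let $\Lambda$ be uniformly discrete with $D^-(\Lambda)>2\ltau(f)/\pi$. Assume one of the following:
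\begin{enumerate}
\item[(i)] $d(g)<1/w(\Lambda)$;
\item[(ii)] $\per(I_g)<2\pi/w(\Lambda)$;
\item[(iii)] $g$ has completely regular growth, and $I_g$ lies in a closed disc of radius $\kappa$ with $2\kappa\, w(\Lambda)<\pi$.
\end{enumerate}
Then $f\sim g$ if and only if $\abs f=\abs g$ on $\Lambda$.
\end{theorem}

All three bounds are sharp: on every shifted lattice, the conclusion can fail if equality is allowed (Section~\ref{sec:sharp}). Functions of type zero have $d(g)=0$, so for them the density condition alone suffices.

Now let $L\subset\bbC$ be a lattice of covolume $A$. The exponential $\rme^{az}$ is real on $L$ exactly when $a$ belongs to the lattice
\[
L^\circ := \{a\in\bbC : \Im(a\lambda)\in\pi\bbZ \text{ for all }\lambda\in L\} = \tfrac{\pi}{A}\,\overline L .
\]
Let $\calP(L)$ be the ring of finite sums $P(z)=\sum_{a\in L^\circ}c_a\rme^{az}$, and write $P^\sharp(z):=\sum\overline{c_a}\,\rme^{az}$. Then $\abs P=\abs{P^\sharp}$ on $L$. Our second result says that this is the only source of ambiguity.

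\begin{theorem}[Lattices; cf.~Theorem~\ref{thm:lattice}]\label{thm:introlattice}
Let $g\ne0$ be of arbitrary exponential type, and let $f$ be entire with $\ltau(f)<\pi/(2A)$. Then $\abs f=\abs g$ at all but finitely many points of $L$ if and only if $fP=gP^\sharp$ for some nonzero $P\in\calP(L)$.
\end{theorem}

It follows that all functions of type at most $\kappa$ are determined exactly when $2\kappa\,w(L)<\pi$ (Corollary~\ref{cor:diagram}). For the hexagonal lattice of minimal distance one, this means $\kappa<\pi/\sqrt3$, whereas \cite{W} requires $\kappa<\pi/2$. It also follows that a function with strictly convex indicator diagram is determined, however large its type.

\begin{example}[Signals with few zeroes; cf.~Section~\ref{sec:gabor}]
Let $\Lambda\subset\bbR^2$ be uniformly discrete with $D^-(\Lambda)>1$, and suppose that every closed disc of radius $\rho$ meets $\Lambda$. Let $g\in L^2(\bbR)$ be a signal whose Gabor transform has $n(r)$ zeroes in $B_r$, counted with multiplicity, where $\limsup n(r)/r<1/(2\rho)$. Then $g$ is determined in $L^2(\bbR)$ by $\abs{\calG g}$ on $\Lambda$. No decay of $g$ has to be assumed.
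\end{example}

\begin{remark}[What is not proved]
If only the type $\kappa$ of $g$ is known, then (ii) gives uniqueness for $\kappa\,w(\Lambda)<1$, since $\per(I_g)\le2\pi\kappa$. We reach the optimal condition $\kappa\,w(\Lambda)<\pi/2$ when $g$ has completely regular growth or $\Lambda$ is a shifted lattice. We do not know whether it suffices in the remaining case.
\end{remark}

The proofs start from the fact that a function of order less than two looks like an exponential near most points. This forces the level set $\{\abs f=\abs g\}$ to look like a grating, whose spacing cannot exceed $w(\Lambda)$. An integral identity converts this local information into a sharp count of zeroes. On lattices, we apply the same local fact to Wronskians and count the exponents that occur.

Several ideas come from earlier work. The reduction to functions of smaller growth is that of \cite{ABSW,W}. The use of gaps and of limits of translates follows Beurling's sampling theory \cite{Beurling}. Subharmonic scaling limits are a standard tool \cite{Azarin,Eremenko}, also for Wronskians \cite{EZ}. In phase retrieval, subharmonic limits and integrality constraints on logarithmic derivatives appear in the study of square-root lattices in \cite{CLS}. The dimension count behind Theorem~\ref{thm:introlattice} is modelled on the auxiliary function method of transcendence theory.

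\subsection{Preliminaries on the Fock space}

The Bargmann transform $\calB f(z):=2^{1/4}\int_\bbR f(t)\,\rme^{2\pi tz-\pi t^2-\pi z^2/2}\dd t$ is an injective linear map from $L^2(\bbR)$ to the entire functions. By \cite[Section~3.4]{Groechenig}, with $z=x+\rmi\omega$,
\begin{equation}\label{eq:bargmann}
\abs{\calG f(x,-\omega)}=\abs{\calB f(z)}\,\rme^{-\pi\abs z^2/2}\le\norm f_{L^2}.
\end{equation}
We need one sampling theorem for Fock spaces.

\begin{theorem}[Seip and Wallst\'en \cite{Seip,SW}]\label{thm:seip}
Let $\alpha>0$ and let $\Lambda$ be uniformly discrete with $D^-(\Lambda)>2\alpha/\pi$. There is a constant $C$ such that
\begin{equation}\label{eq:seip}
\sup_{z\in\bbC}\abs{G(z)}\,\rme^{-\alpha\abs z^2}\le C\sup_{\lambda\in\Lambda}\abs{G(\lambda)}\,\rme^{-\alpha\abs\lambda^2}
\end{equation}
for every entire function $G$ for which the left-hand side is finite.
\end{theorem}

\subsection{Auxiliary results on entire and subharmonic functions}\label{sec:aux}

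\begin{theorem}[{\cite[Theorems~3.2.12 and 3.2.13]{Hormander}}]\label{thm:compact}
Let $(v_j)$ be subharmonic on $\bbC$ and locally uniformly bounded above. Then either $v_j\to-\infty$ locally uniformly, or a subsequence converges in $L^1_{\mathrm{loc}}$ to a subharmonic function. If $v_j\to v$ in $L^1_{\mathrm{loc}}$ with $v$ subharmonic, then $\nabla v_j\to\nabla v$ in $L^1_{\mathrm{loc}}$ and $\limsup v_j\le v$ everywhere.
\end{theorem}

Let $F\ne0$ be of exponential type. Its \emph{indicator} is the support function of a compact convex set $I_F$, the \emph{indicator diagram}:
\[
h_F(z):=\limsup_{r\to\infty}r^{-1}\log\abs{F(rz)}=\max_{p\in I_F}\Re(\overline pz),\qquad z\neq0,
\]
and $h_F(0):=0$. We have $\per(I_F)=\int_0^{2\pi}h_F(\rme^{\rmi\theta})\dd\theta$, so the perimeter of a segment is twice its length.

By Theorem~\ref{thm:compact} and Jensen's formula, every sequence $r_j\to\infty$ has a subsequence along which $r_j^{-1}\log\abs{F(r_jz)}$ converges in $L^1_{\mathrm{loc}}$ to a subharmonic function $v$. We call $v$ a \emph{limit function} of $F$. It satisfies $v(0)=0$ and $v\le h_F$. Choosing $r_j$ to realise the upper limit at a given point $z$ shows that
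\begin{equation}\label{eq:touch}
v(z)=h_F(z)\quad\text{for some limit function $v$ of $F$.}
\end{equation}
The function $F$ has \emph{completely regular growth} if $h_F$ is its only limit function. This is equivalent to the definition of Levin and Pfluger \cite{Azarin}.

We use the following classical facts \cite{Levin}. One has $h_{F'}\le h_F$. An entire quotient of two functions of exponential type has exponential type. If $F$ has completely regular growth, then $I_{FG}=I_F+I_G$. A finite sum $\sum p_k(z)\rme^{a_kz}$ with distinct $a_k$ and nonzero polynomials $p_k$ has completely regular growth, and its indicator diagram is the convex hull of the points $\overline{a_k}$. Every nonempty compact convex set is an indicator diagram.

For a meromorphic function $q$, we write $m(r,q)$, $N(r,q)$ and $T(r,q)$ for the proximity function, the integrated counting function of the poles and the characteristic. We use the first main theorem, $T(r,1/q)=T(r,q)+O(1)$, and the lemma on the logarithmic derivative, by which $m(r,q'/q)=O(\log r)$ if $q$ has finite order \cite{Hayman}.

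\subsection{Notation and terminology}\label{sec:notation}

The open disc of radius $r$ about $z$ is $B_r(z)$, and $B_r:=B_r(0)$ has boundary $C_r$. A set $\Lambda$ is \emph{uniformly discrete} if the distances between its points are bounded away from zero. Its \emph{lower Beurling density} and the \emph{lower quadratic type} of an entire function $f$ are
\[
D^-(\Lambda):=\liminf_{r\to\infty}\inf_{z\in\bbC}\frac{\#(\Lambda\cap B_r(z))}{\pi r^2},\qquad
\ltau(f):=\liminf_{r\to\infty}\frac{\log^+\max_{C_r}\abs f}{r^2}.
\]
An entire function $f$ has \emph{exponential type} if $\abs{f(z)}\le C\rme^{C\abs z}$ for some $C$. Its type is at most $\kappa$ if $I_f\subset\overline{B_\kappa}$. We write $t^\pm:=\max\{\pm t,0\}$, and $X\lesssim Y$ means $X\le CY$ for a constant $C$.

\section{Main results}

\subsection{Reduction to functions of order less than two}

For $a=0$, the next lemma follows from the version of Earl's theorem proved in \cite{W}. We need to allow a Gaussian factor, so we include a proof.

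\begin{lemma}\label{lem:growth}
Let $\Lambda$ be uniformly discrete, let $f$ be entire, and let $a\in\bbC$ satisfy $\max\{\ltau(f),\abs a\}<\pi D^-(\Lambda)/2$. Put $f_0(z):=f(z)\rme^{-az^2}$ and let $1\le\beta<2$. If $\abs{f_0(z)}\le C\rme^{C\abs z^\beta}$ on $\Lambda$, then the same holds on $\bbC$ with another constant $C$.
\end{lemma}

\begin{proof}
Choose $\tau$ and $\alpha$ with $\max\{\ltau(f),\abs a\}<\tau<\alpha<\pi D^-(\Lambda)/2$. We first show that \eqref{eq:seip} holds whenever $\ltau(G)<\tau$. There are radii $r_k\to\infty$ such that $\abs G\le\rme^{\tau r_k^2}$ on $C_{r_k}$ and $n_k:=2\alpha r_k^2$ is an integer. Let $G_k$ be the Taylor polynomial of $G$ of degree $n_k$. By Cauchy's estimates and the maximum principle, the quantity
\[
(n_k+2)\,\rme^{\tau r_k^2}(\abs z/r_k)^{n_k}
\]
bounds $\abs{G_k(z)}$ for $\abs z\ge r_k$, and it bounds $\abs{G(z)-G_k(z)}$ for $\abs z\le r_k$. Its product with $\rme^{-\alpha\abs z^2}$ is largest at $\abs z=r_k$, where it tends to zero. So we may apply \eqref{eq:seip} to $G_k$ and let $k\to\infty$.

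Now fix $z$ and take $G(\zeta):=f(\zeta)\rme^{2(\alpha\overline z-az)\zeta}$. Up to a factor independent of $\zeta$, the function $\abs{G(\zeta)}\rme^{-\alpha\abs\zeta^2}$ equals $\abs{f_0(\zeta)}\exp(\Re[a(\zeta-z)^2]-\alpha\abs{\zeta-z}^2)$. Hence
\[
\abs{f_0(z)}\lesssim\sup_{\lambda\in\Lambda}\abs{f_0(\lambda)}\,\rme^{-(\alpha-\abs a)\abs{\lambda-z}^2},
\]
and the claim follows from $\abs\lambda^\beta\le2\abs z^\beta+2\abs{\lambda-z}^\beta$.
\end{proof}

\subsection{The local shape of the set where two moduli agree}

For an entire function $F\neq0$ of order less than two, put
\[
Q_F(z):=\sum_{F(b)=0}\abs{z-b}^{-2},
\]
where the zeroes are counted with multiplicity.

\begin{lemma}\label{lem:flat}
Let $F\ne0$ be entire of order less than two.
\begin{enumerate}
\item There is $c>0$ such that, for each $\epsilon>0$, the set $\{Q_F>\epsilon\}\cap B_r$ has area $O(r^{2-2c})$ for $r\ge1$.
\item If $Q_F(z_k)\to0$, then $F(z_k+\cdot)$ is eventually free of zeroes on each compact set, and $(F'/F)(z_k+\zeta)-(F'/F)(z_k)\to0$ locally uniformly in $\zeta$.
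\end{enumerate}
\end{lemma}

\begin{proof}
For some $\beta<2$, the function $F$ has $O(r^\beta)$ zeroes in $B_r$. So the integral of $\min\{1,Q_F\}$ over $B_r$ is at most a constant times
\[
r^\beta\log(4r)+r^2\sum_{\abs b\ge2r}\abs b^{-2}\lesssim r^\beta\log(4r).
\]
This gives item~1. By Hadamard's factorisation, $(F'/F)'(z)=-\sum(z-b)^{-2}$. If $Q_F(z)\le(2R)^{-2}$, then $F$ has no zeroes in $B_{2R}(z)$, and $\abs{(F'/F)'}\le4Q_F(z)$ on $B_R(z)$. This gives item~2.
\end{proof}

\begin{lemma}\label{lem:local}
Let $f,g$ be linearly independent entire functions of order less than two such that $\abs f=\abs g$ on a set $\Lambda$ with $D^-(\Lambda)>0$. Put
\[
q:=f/g,\qquad W:=f'g-fg',\qquad H:=q'/q=W/(fg),
\]
and let $0<\sigma<\pi/w(\Lambda)$. Then there are $c>0$ and a measurable set $E$, with $E\cap B_r$ of area $O(r^{2-2c})$ for $r\geq1$, such that
\begin{equation}\label{eq:good}
\abs[\big]{\log\abs q}<1,\qquad\abs H<1,\qquad\abs{H'/H}>\sigma\qquad\text{on }\bbC\setminus E .
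\end{equation}
\end{lemma}

\begin{proof}
We claim that $E=\{Q_{fgW}>\epsilon\}$ works for small $\epsilon$. If not, there are points $z_k$ with $Q_{fgW}(z_k)\to0$ at each of which \eqref{eq:good} fails. Choose $\rho$ such that every closed disc of radius $\rho$ meets $\Lambda$, and put $V_k(\zeta):=\log\abs{q(z_k+\zeta)}$. On any fixed disc, and for large $k$, the function $V_k$ is harmonic and vanishes on $\Lambda-z_k$. By Lemma~\ref{lem:flat},
\[
V_k(\zeta)=V_k(0)+\Re(H(z_k)\zeta)+o(1)
\]
locally uniformly. The set $(\Lambda-z_k)\cap\overline{B_{3\rho}}$ contains a point with $\Re(H(z_k)\zeta)\ge\rho\abs{H(z_k)}$ and a point with $\Re(H(z_k)\zeta)\le-\rho\abs{H(z_k)}$. Evaluating $V_k$ at these points gives $\abs{V_k(0)}+\rho\abs{H(z_k)}\to0$.

For large $k$, it is therefore the third inequality in \eqref{eq:good} that fails. Along a subsequence, $(H'/H)(z_k)\to a$ with $\abs a\le\sigma$, and $H(z_k)/\abs{H(z_k)}\to\gamma$ with $\abs\gamma=1$. Lemma~\ref{lem:flat} gives $H(z_k+\zeta)/\abs{H(z_k)}\to\gamma\rme^{a\zeta}$, and hence
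\[
\frac{V_k(\zeta)-V_k(0)}{\abs{H(z_k)}}\to\Re\int_0^\zeta\gamma\rme^{at}\dd t
\]
locally uniformly. As $V_k$ has a zero in $\overline{B_\rho}$, the numbers $V_k(0)/\abs{H(z_k)}$ are bounded. Along a further subsequence, $V_k/\abs{H(z_k)}$ converges locally uniformly to
\[
V(\zeta)=b+\Re(\gamma\zeta)\ \text{ if }a=0,\qquad V(\zeta)=b+\Re(\gamma\rme^{a\zeta}/a)\ \text{ if }a\ne0,
\]
for some $b\in\bbR$.

The function $V$ has a zero in every closed disc of radius $\rho$, so its zero set cannot miss a half-plane. This forces $a\ne0$ and $b=0$. The zero set of $V$ is then a grating $\Gamma$ of spacing $\pi/\abs a$. For any $R,\epsilon'>0$ and large $k$, uniform convergence places $(\Lambda-z_k)\cap B_R$ within $\epsilon'$ of $\Gamma$. Thus $w(\Lambda)\ge\pi/\abs a\ge\pi/\sigma$, a contradiction.
\end{proof}

\subsection{A sharp lower bound for the number of poles}

The next proposition supplies the sharp constant in the main theorem. The constant is suggested by $H(z)=1/\sin(\sigma z)$, for which $N(r,H)\sim2\sigma r/\pi$ and $\abs{H'/H}\to\sigma$ as $\abs{\Im z}\to\infty$.

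\begin{proposition}\label{prop:poles}
Let $H\ne0$ be meromorphic in $\bbC$ with $m(r,H)=O(\log r)$, and let $\sigma>0$. Suppose that $\abs H<1$ and $\abs{H'/H}\ge\sigma$ outside a set $E$ such that $\abs z^{-2}$ is integrable over $E\setminus B_1$. Then
\[
\int_1^R\frac{N(r,H)}{r^2}\dd r\ge\frac{2\sigma}\pi\log R-O(1)\qquad(R\to\infty).
\]
\end{proposition}

\begin{proof}
We use the coordinates $z=\rme^{s+\rmi\theta}$ on the cylinder $\bbR\times(\bbR/2\pi\bbZ)$. Put
\[
\psi:=-\frac{\log\abs H}{\sigma\abs z},\qquad p:=\frac{\abs{H'/H}}\sigma,\qquad\calL:=\partial_s^2+\partial_\theta^2+2\partial_s+1 .
\]
Then $p^2=(\psi+\psi_s)^2+\psi_\theta^2$. Also $\calL\psi=\rme^{-s}(\partial_s^2+\partial_\theta^2)(\rme^s\psi)$ is a sum of point masses. Each pole $b$ of $H$, counted with multiplicity, carries the mass $2\pi/(\sigma\abs b)$, and each zero carries a negative mass. The hypotheses give
\begin{equation}\label{eq:errors}
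\iint_{s>0}(\mathbf 1_E+\psi^-)\dd s\dd\theta<\infty .
\end{equation}

Define the Lipschitz function
\[
\chi(t):=\begin{cases}\pi/2,&t\le0,\\ \arccos(t)/\sqrt{1-t^2},&0<t<1,\\ 1,&t\ge1,\end{cases}
\]
and put $X(t):=\int_0^t\chi$ and $Y(t):=t\chi(t)-(1-t^2)\chi'(t)$. Differentiation shows that
\[
Y(t)=\pi t/2\ \ (t<0),\qquad Y(t)=1\ \ (0<t<1),\qquad Y(t)=t\ \ (t>1).
\]
On $(0,1)$ we have $\chi'=(t\chi-1)/(1-t^2)$ and $t\le\chi\le1/t$. Hence $-1\le\chi'\le0$ almost everywhere.

Consider the distribution
\[
Z:=(\partial_s^2+\partial_\theta^2)X(\psi)+2\partial_s\bigl(\psi\chi(\psi)\bigr)+Y(\psi)-\chi'(\psi)(p^2-1).
\]
Away from the zeroes and poles of $H$, the function $\psi$ is real analytic and nonconstant, so its level sets have measure zero. There the chain rule and the formula for $p^2$ give $Z=\chi(\psi)\calL\psi=0$. Near a pole of $H$ we have $\psi<0$, so $Z=\frac\pi2\calL\psi$. Near a zero we have $\psi>1$, so $Z=\calL\psi\le0$. Altogether,
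\begin{equation}\label{eq:Z}
Z\le\frac{\pi^2}\sigma\sum_{H(b)=\infty,\ b\neq 0}\frac{\delta_b}{\abs b}.
\end{equation}

Let $S:=\log R>2$. Fix a smooth $\eta_0:\bbR\to[0,1]$ that vanishes for $s\le0$ and equals one for $s\ge1$. Put
\[
\eta(s):=\eta_0(s)\bigl(1-(1+S-s)\rme^{s-S}\bigr)\ \ (s\le S),\qquad\eta(s):=0\ \ (s\ge S).
\]
This function is nonnegative and compactly supported, and its derivative is Lipschitz. By mollification we may test \eqref{eq:Z} against it. For $1<\abs b<R$,
\[
\frac{\eta(\log\abs b)}{\abs b}\le\frac1{\abs b}\int_0^{S-\log\abs b}y\rme^{-y}\dd y=\int_{\abs b}^R\log\frac r{\abs b}\,\frac{\mathrm dr}{r^2}.
\]
Therefore
\begin{equation}\label{eq:upper}
\langle Z,\eta\rangle\le\frac{\pi^2}\sigma\int_1^R\frac{N(r,H)}{r^2}\dd r .
\end{equation}

On the other hand,
\[
\langle Z,\eta\rangle=\iint\Bigl(\eta''X(\psi)-2\eta'\psi\chi(\psi)+\eta\bigl[Y(\psi)-\chi'(\psi)(p^2-1)\bigr]\Bigr)\dd s\dd\theta .
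\]
The range $0\le s\le1$ contributes $O(1)$. On $(1,S)$ we have $\eta''-2\eta'+\eta=1$, and $\eta'$, $\eta''$ and $1-\eta$ are bounded in $L^1$ and in $L^\infty$, uniformly in $S$. Both $X(t)$ and $t\chi(t)$ equal $(t-1)^++O(1+t^-)$. Since $\psi>0$ and $p\ge1$ outside $E$, and since $-1\le\chi'\le0$,
\[
Y(\psi)-\chi'(\psi)(p^2-1)\ge1+(\psi-1)^+-2(\mathbf 1_E+\psi^-).
\]
Using \eqref{eq:errors}, we obtain
\[
\langle Z,\eta\rangle\ge\iint_{1<s<S}\bigl(\eta+(\eta''-2\eta'+\eta)(\psi-1)^+\bigr)\dd s\dd\theta-O(1)\ge2\pi S-O(1).
\]
Comparison with \eqref{eq:upper} completes the proof.
\end{proof}

\subsection{Main result: Phase retrieval from unstructured discrete sets}

\begin{theorem}[Main theorem]\label{thm:main}
Let $f$ and $g\ne0$ be entire, and let $\Lambda$ be uniformly discrete with $D^-(\Lambda)>\frac2\pi\max\{\ltau(f),\ltau(g)\}$. Assume one of the following:
\begin{enumerate}
\item[(i)] the zeroes of $g$ have exponent of convergence less than two, and $d(g)<1/w(\Lambda)$;
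\item[(ii)] $g$ has exponential type, and $\per(I_g)<2\pi/w(\Lambda)$;
\item[(iii)] $g$ has exponential type and completely regular growth, and $I_g$ lies in a closed disc of radius $\kappa$ with $2\kappa\,w(\Lambda)<\pi$.
\end{enumerate}
Then $f\sim g$ if and only if $\abs f=\abs g$ on $\Lambda$.
\end{theorem}

\begin{proof}
Only one implication needs proof, so assume that $\abs f=\abs g$ on $\Lambda$.

\emph{Step 1: Reduction.} In all three cases, $g=\rme^{P}g_0$ with $P$ entire and $g_0$ of order less than two. The mean of $\abs{\log\abs{g_0}}$ over $C_r$ is $o(r^2)$, and hence so is the mean of $(\Re P-\log^+\max_{C_r}\abs g)^+$. Take radii that realise $\ltau(g)$. Along them, the mean of $\abs{\Re P}$ is $O(r^2)$, so $P$ is a polynomial of degree at most two. If $a$ is its coefficient of $z^2$, then dividing by $r^2$ shows that $(\Re(a\rme^{2\rmi\theta})-\ltau(g))^+$ has mean zero. Thus $\abs a\le\ltau(g)$.

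Multiply $f$ and $g$ by $\rme^{-az^2}$. By Lemma~\ref{lem:growth}, both functions now have order less than two. In cases (ii) and (iii) we have $a=0$, and the lemma shows that $f$ has exponential type.

A nonzero function of order less than two cannot vanish on all of $\Lambda$. So if $f$ is a constant multiple of $g$, the constant has modulus one and we are done. Suppose from now on that $f$ and $g$ are linearly independent. Fix $0<\sigma<\pi/w(\Lambda)$, and take $q,W,H,E,c$ from Lemma~\ref{lem:local}. We prove that $\sigma\le\pi d(g)$, $2\sigma\le\per(I_g)$ and $\sigma\le2\kappa$ in the respective cases. Letting $\sigma\to\pi/w(\Lambda)$ then gives a contradiction.

\emph{Step 2: Case (i).} Write $m,N,T$ for the Nevanlinna functions of $q$. The poles of $H$ are simple and lie at the zeroes and poles of $q$, so $N(r,H)\le2T(r)+O(1)$. Proposition~\ref{prop:poles} gives
\begin{equation}\label{eq:T}
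\int_1^R\frac{N(t)+m(t)}{t^2}\dd t\ge\frac\sigma\pi\log R-O(1).
\end{equation}
We show that $m$ is negligible here. For $r\ge1$ and $z\in B_{2r}$, the Poisson--Jensen formula gives
\[
\log^+\abs{q(z)}\le5m(3r)+\sum_{q(b)=\infty,\ \abs b<3r}\log\frac{6r}{\abs{z-b}} .
\]
The sum has $O(N(4r))$ terms, so $\norm{\log^+\abs q}_{L^2(B_{2r})}\lesssim rT(4r)$. Outside $E$ we have $\log^+\abs q<1$. Applying the Cauchy--Schwarz inequality on $E\cap B_{2r}$, we obtain
\begin{equation}\label{eq:m}
\frac1r\int_r^{2r}m(t)\dd t\lesssim1+r^{-c}T(4r).
\end{equation}
Since $T$ and $N$ are nondecreasing, this gives $T(r)\lesssim N(2r)+1+r^{-c}T(4r)$. Iterate this $k$ times, where $kc\ge2$, and use $T(r)\lesssim r^2$. The result is $T(r)\lesssim N(4^kr)+1$. With $K:=4^{k+1}$, inequality \eqref{eq:m} now yields
\[
\int_r^{2r}\frac{m(t)}{t^2}\dd t\lesssim\frac1r+\frac{N(Kr)}{r^{1+c}}\lesssim\frac1r+\int_{Kr}^{2Kr}\frac{N(t)}{t^{2+c}}\dd t .
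\]
Sum over $r=1,2,4,\ldots\le R$ and insert the result into \eqref{eq:T}. For every $\epsilon>0$, we get
\[
\frac\sigma\pi\log R\le(1+\epsilon)\int_1^{2KR}\frac{N(t)}{t^2}\dd t+O_\epsilon(1)
\le(1+\epsilon)\sum_{\substack{g(b)=0\\1\le\abs b<2KR}}\frac1{\abs b}+O_\epsilon(1),
\]
because the poles of $q$ are among the zeroes of $g$. Hence $\sigma\le\pi d(g)$.

\emph{Step 3: Case (ii).} As $g$ has $O(R)$ zeroes in $B_R$, two integrations by parts show that the sum defining $d(g)$ equals $\int_1^RN(t,1/g)t^{-2}\dd t+O(1)$. Jensen's formula and Fatou's lemma give
\[
d(g)\le\limsup_{r\to\infty}\frac{N(r,1/g)}r\le\frac1{2\pi}\int_0^{2\pi}h_g(\rme^{\rmi\theta})\dd\theta=\frac{\per(I_g)}{2\pi}.
\]
So Step~2 gives $2\sigma\le\per(I_g)$.

\emph{Step 4: Case (iii).} Multiplying $f$ and $g$ by a common exponential leaves $q$ and $H$ unchanged and translates $I_g$. The centre of the smallest disc containing $I_g$ belongs to $I_g$, so we may assume that $0\in I_g\subset\overline{B_\kappa}$.

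By the first inequality in \eqref{eq:good}, the only limit function of $f$ is $h_g$. Thus $h_f=h_g$ by \eqref{eq:touch}, and so $h_W\le2h_g$. The gradient of $\log\abs f+\log\abs g-\log\abs W$ has length $\abs{H'/H}$. Therefore \eqref{eq:good} and Theorem~\ref{thm:compact} show that every limit function $v$ of $W$ satisfies
\begin{equation}\label{eq:gradv}
\abs{\nabla(2h_g-v)}\ge\sigma\quad\text{almost everywhere.}
\end{equation}

Let $z\neq0$ be a point where $h_g$ and $h_W$ are differentiable. This excludes only countably many rays. By \eqref{eq:touch}, we can choose $v\le h_W$ with $v(z)=h_W(z)$. The subharmonic functions $\zeta\mapsto(v(z+\epsilon\zeta)-v(z))/\epsilon$ vanish at the origin. As $\epsilon\to0$, they are bounded above by $\nabla h_W(z)\cdot\zeta+o(1)$, locally uniformly. By the mean value inequality they converge to this linear function in $L^1_{\mathrm{loc}}$, and by Theorem~\ref{thm:compact} their gradients converge as well. The same applies with $h_g$ in place of both $v$ and $h_W$. Hence \eqref{eq:gradv} gives
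\begin{equation}\label{eq:gradh}
\abs{2\nabla h_g(z)-\nabla h_W(z)}\ge\sigma .
\end{equation}

Let $t\in[0,1]$ be minimal such that $h_W\le2th_g$, that is, $I_W\subset2tI_g$. Then $h_W=2th_g$ in some direction. This follows from minimality if $t>0$, and from $I_W=\{0\}$ if $t=0$. After a rotation, the direction is $z=1$. The faces of $2I_g$ and $I_W$ in this direction are then segments, possibly degenerate, of the form
\[
x+\rmi[y_-,y_+]\quad\text{and}\quad tx+\rmi[y'_-,y'_+],\qquad\text{where}\quad ty_-\le y'_-\le y'_+\le ty_+ .
\]
The gradient of a support function at $z$ is the point of the set that is extreme in the direction $z$. Letting $z=\rme^{\rmi\theta}$ and $\theta\to0^\pm$ in \eqref{eq:gradh}, we get
\[
\sigma^2\le(1-t)^2x^2+(y_\pm-y'_\pm)^2
\]
for both signs. Choose the upper sign if $y'_+\ge0$ and the lower sign otherwise. Then $y'_\pm$ lies between $0$ and $y_\pm$, so $\sigma^2\le x^2+y_\pm^2\le4\kappa^2$.
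\end{proof}

\begin{example}
The width does not change under a perturbation that tends to zero at infinity. So Theorem~\ref{thm:main} applies with the same constants to a lattice and to uniformly discrete perturbations of this kind, including those with no three collinear points. The width can also vanish. If $\xi$ is irrational, the periodic set $\bbZ+\rmi\bbZ+\{0,\xi,\rmi\xi\}$ lies in no grating, and by compactness its width is zero. Condition (ii) then holds for every $g\neq0$ of exponential type.
\end{example}

\subsection{Shifted lattices and functions of arbitrary exponential type}

Let $\Lambda=z_0+L$, where $L$ has covolume $A$ and its shortest nonzero vector has length $\delta$. By compactness, $a$ is admissible exactly when a translate of $L$ lies in a grating of spacing $a$. This happens exactly when $L^\circ$ contains a vector of length $\pi/a$. Hence
\begin{equation}\label{eq:wlattice}
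D^-(\Lambda)=1/A,\qquad w(\Lambda)=A/\delta .
\end{equation}

The main step towards Theorem~\ref{thm:introlattice} is the following.

\begin{proposition}\label{prop:dependent}
Let $f_1,f_2$ be of exponential type, and suppose that $f_1\overline{f_2}$ is real at all but finitely many points of $L$. Then the functions $\rme^{az}f_1(z)$ and $\rme^{az}f_2(z)$, $a\in L^\circ$, are linearly dependent over $\bbC$.
\end{proposition}

\begin{proof}
Suppose that they are independent. Fix $\kappa$ larger than the types of $f_1$ and $f_2$, and let $M$ be large. List the functions with $\abs a\le M$ as $F_1,\dots,F_n$, and let $b_i$ be the exponent $a$ that belongs to $F_i$. Each exponent occurs twice. Put $\nu:=\pi/\covol(L^\circ)$. Every translate of $L^\circ$ has $\nu t^2+O(t+1)$ points in $\overline{B_t}$, uniformly in the translate. So, as $M\to\infty$,
\begin{equation}\label{eq:count}
n=(2\nu+o(1))M^2,\qquad\sum_{i=1}^n\abs{b_i}^2=(\nu+o(1))M^4 .
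\end{equation}
We shall find, at almost every point, $n$ \emph{distinct} local exponents in a translate of $L^\circ$. Their squared moduli must add up to about twice the sum in \eqref{eq:count}, and this will contradict an energy estimate. In Steps 1--4, $M$ is fixed.

\emph{Step 1: Scaling limits.} For $I\subset\{1,\dots,n\}$, let $W_I\ne0$ be the Wronskian of $(F_i)_{i\in I}$, with $W_\emptyset:=1$. By Section~\ref{sec:aux} and Lemma~\ref{lem:flat}, there are $r_j\to\infty$ and limit functions $u_I$ of $W_I$ such that, for almost every $z\neq0$ and all $I$,
\begin{equation}\label{eq:limits}
\frac{\log\abs{W_I(r_jz)}}{r_j}\to u_I(z),\quad\frac{W_I'}{W_I}(r_jz)\to2\partial u_I(z),\quad Q_{W_I}(r_jz)\to0,
\end{equation}
with finite limits. Here $2\partial=\partial_x-\rmi\partial_y$. Define
\[
U_k:=\max_{\#I=k}u_I\quad(0\le k\le n),\qquad\ell_k:=U_k-U_{k-1}\quad(1\le k\le n).
\]
Each $U_k$ is subharmonic with $U_k(0)=0$. Expanding the Wronskians gives
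\begin{equation}\label{eq:major}
U_k(z)\le\max_{\#I=k}\sum_{i\in I}\bigl(\Re(b_iz)+\kappa\abs z\bigr).
\end{equation}

\emph{Step 2: The local exponents.} Fix a point $z\ne0$ at which \eqref{eq:limits} holds, and a chain $\emptyset=I_0\subset I_1\subset\dots\subset I_n$ with $\#I_k=k$. We claim that the numbers
\[
\alpha_k:=2\partial u_{I_k}(z)-2\partial u_{I_{k-1}}(z),\qquad k=1,\dots,n,
\]
are distinct and congruent modulo $L^\circ$.

Put $y_k:=W_{I_k}/W_{I_{k-1}}$. By the classical Frobenius factorisation, the monic differential operator of order $k$ that annihilates $(F_i)_{i\in I_k}$ is
\begin{equation}\label{eq:frobenius}
\Bigl(\frac{\mathrm d}{\mathrm dz}-\frac{y_k'}{y_k}\Bigr)\cdots\Bigl(\frac{\mathrm d}{\mathrm dz}-\frac{y_1'}{y_1}\Bigr).
\end{equation}
By Lemma~\ref{lem:flat}, $(y_k'/y_k)(r_jz+\zeta)\to\alpha_k$ locally uniformly in $\zeta$. Choose $\lambda_j\in L$ at bounded distance from $r_jz$. Let $\mathcal V_j$ be the real span of the $n$ functions $\zeta\mapsto(F_i/y_1)(\lambda_j+\zeta)$, and note that $y_1$ is one of the $F_i$. On any fixed disc, and for large $j$, the elements of $\mathcal V_j$ are holomorphic and are real at the points of $L$. They solve a monic linear differential equation of order $n$ whose coefficients converge locally uniformly to those of
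\[
\prod_{k=1}^n\Bigl(\frac{\mathrm d}{\mathrm d\zeta}-(\alpha_k-\alpha_1)\Bigr)G=0 .
\]
Choose a basis of $\mathcal V_j$ whose initial data at the origin are orthonormal in $\bbC^n=\bbR^{2n}$, and pass to a subsequence along which these data converge. We obtain $n$ solutions of the limit equation that are real on $L$ and linearly independent over $\bbR$.

Any such solution has the form $G(\zeta)=\sum_\gamma p_\gamma(\zeta)\rme^{\gamma\zeta}$, where the $p_\gamma$ are polynomials and $\gamma$ runs through the set $\{\alpha_k-\alpha_1\}$. Distinct homomorphisms from $L\cong\bbZ^2$ to $\bbC\setminus\{0\}$ are linearly independent over the polynomial functions on $\bbZ^2$. Moreover, $\rme^{\gamma\lambda}=\overline{\rme^{\gamma'\lambda}}$ on $L$ forces $\gamma=\gamma'$, as one sees by taking moduli. So the identity $G=\overline G$ on $L$ holds term by term. If $p_\gamma\ne0$, it follows that $\gamma\in L^\circ$ and that $p_\gamma$ is real on $L$. Then $\Im p_\gamma$ vanishes identically, and $p_\gamma$ is a real constant. The set $\{\alpha_k-\alpha_1\}$ must therefore contain $n$ distinct points of $L^\circ$, as claimed.

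\emph{Step 3: A maximising chain.} We show that, for almost every $z$,
\begin{equation}\label{eq:ordered}
\begin{gathered}
\ell_1(z)\ge\dots\ge\ell_n(z),\\
2\partial\ell_1(z),\dots,2\partial\ell_n(z)\text{ are distinct and congruent modulo }L^\circ.
\end{gathered}
\end{equation}
Fix $z$ as in Step~2, and put $x_i:=(F_i,F_i',\dots,F_i^{(n-1)})(r_jz)\in\bbC^n$. Let $\#I=k$, and apply \eqref{eq:frobenius} to a chain through $I$. The coefficients of this operator and their derivatives are bounded at $r_jz$ as $j\to\infty$. So each row of the matrix with columns $(x_i)_{i\in I}$ is a combination of its first $k$ rows with bounded coefficients. Hence
\begin{equation}\label{eq:wedge}
\abs{W_I(r_jz)}\le\norm[\Big]{\bigwedge_{i\in I}x_i}\lesssim\abs{W_I(r_jz)},
\end{equation}
with a constant independent of $j$.

Order the vectors greedily: at stage $k$, choose a vector whose distance $d_k$ from the span of those already chosen is maximal. Let $I_k$ be the set of the first $k$ indices. Then $d_1\ge\dots\ge d_n$. In the associated Gram--Schmidt basis, the $k$th coordinate of every $x_i$ has modulus at most $d_k$. Expanding the minors in this basis shows that, for $\#I=k$,
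\[
\norm[\Big]{\bigwedge_{i\in I}x_i}\lesssim d_1\cdots d_k=\norm[\Big]{\bigwedge_{i\in I_k}x_i}.
\]
One chain $(I_k)$ occurs for infinitely many $j$. Along these $j$, \eqref{eq:limits} and \eqref{eq:wedge} give $U_k(z)=u_{I_k}(z)$ and $\ell_k(z)=\lim r_j^{-1}\log d_k$. This proves the first line of \eqref{eq:ordered}.

The functions $U_k$ and $u_I$ belong to $W^{1,1}_{\mathrm{loc}}$, so their gradients agree almost everywhere on the set $\{U_k=u_I\}$. The second line of \eqref{eq:ordered} therefore follows from Step~2.

\emph{Step 4: An energy estimate.} Put $K:=M^{3/2}$ and $\Psi(t):=((t+K)^+)^2$. Let $\mu$ be the probability measure on $B_1$ with density $\frac2\pi\log\frac1{\abs z}$. A superscript $\epsilon$ denotes convolution with a nonnegative radial mollifier supported in $B_\epsilon$. The functions $\ell_k^\epsilon$ are still ordered, and their partial sums $U_k^\epsilon$ are subharmonic. Summation by parts, with $\Psi'(\ell^\epsilon_{n+1}):=0$, gives
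\[
\sum_k\Psi'(\ell_k^\epsilon)\Delta\ell_k^\epsilon=\sum_k\bigl(\Psi'(\ell_k^\epsilon)-\Psi'(\ell_{k+1}^\epsilon)\bigr)\Delta U_k^\epsilon\ge0 .
\]
So $\Theta:=\sum_k\Psi(\ell_k^\epsilon)$ satisfies $\Delta\Theta\ge2\sum_k\mathbf 1_{\{\ell_k^\epsilon>-K\}}\abs{\nabla\ell_k^\epsilon}^2$. By Green's formula,
\[
\frac12\int\sum_k\mathbf 1_{\{\ell_k^\epsilon>-K\}}\abs{\nabla\ell_k^\epsilon}^2\dd\mu\le\frac14\int\Delta\Theta\dd\mu=\frac1{2\pi}\int_0^{2\pi}\Theta(\rme^{\rmi\theta})\dd\theta-\Theta(0).
\]
Since $U_k^\epsilon(0)\to U_k(0)=0$, we have $\Theta(0)\to nK^2$ as $\epsilon\to0$.

Put $\kappa_\epsilon:=\kappa+(M+\kappa)\epsilon$. For $z\in C_1$, inequality \eqref{eq:major} shows that $(\ell_k^\epsilon(z))_k$ is weakly majorised by $(\Re(b_iz)+\kappa_\epsilon)_i$. As $\Psi$ is convex and nondecreasing, the majorisation inequality gives
\[
\Theta(z)\le\sum_i\Psi(\Re(b_iz)+\kappa_\epsilon)\le\sum_i\bigl(K+\kappa_\epsilon+\Re(b_iz)\bigr)^2 .
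\]
The mean of the last sum over $C_1$ is $n(K+\kappa_\epsilon)^2+\frac12\sum_i\abs{b_i}^2$. Letting $\epsilon\to0$ and using Fatou's lemma, we obtain
\begin{equation}\label{eq:energy}
\int\sum_k\mathbf 1_{\{\ell_k>-K\}}\abs{\nabla\ell_k}^2\dd\mu\le\sum_i\abs{b_i}^2+2n(2K\kappa+\kappa^2).
\end{equation}

\emph{Step 5: The contradiction.} Now let $M\to\infty$. By \eqref{eq:count}, the right-hand side of \eqref{eq:energy} is $(\nu+o(1))M^4$.

Let $J(z)$ be the number of indices $k$ with $\ell_k(z)>-K$. Almost everywhere on $B_1$ we have $\ell_k\le U_1\le M+\kappa$, and hence $U_n\le n(M+\kappa)-(n-J)K$. Since $\int U_n\dd\mu\ge U_n(0)=0$,
\[
\int J\dd\mu\ge n\Bigl(1-\frac{M+\kappa}K\Bigr)=(1-o(1))n .
\]
The $k$th smallest modulus in any translate of $L^\circ$ is at least $\sqrt{k/\nu}-O(1)$. So by \eqref{eq:ordered}, and because $\abs{\nabla\ell_k}=\abs{2\partial\ell_k}$, the integrand in \eqref{eq:energy} is at least $J^2/(2\nu)-O(n^{3/2})$. The implied constant depends only on $L$. By Jensen's inequality, the left-hand side of \eqref{eq:energy} is at least
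\[
(1-o(1))\frac{n^2}{2\nu}=(2\nu-o(1))M^4 .
\]
This is impossible for large $M$.
\end{proof}

\begin{theorem}\label{thm:lattice}
Let $\Lambda=z_0+L$, let $g\ne0$ be of exponential type, and let $f$ be entire with $\ltau(f)<\pi/(2A)$. The following are equivalent:
\begin{enumerate}
\item[(a)] $\abs f=\abs g$ at all but finitely many points of $\Lambda$;
\item[(b)] $f(z)P(z-z_0)=g(z)P^\sharp(z-z_0)$ for some nonzero $P\in\calP(L)$;
\item[(c)] $g(z)=\varphi(z)P(z-z_0)$ and $f(z)=\varphi(z)P^\sharp(z-z_0)$ for some $P\in\calP(L)$ and some meromorphic $\varphi$ with finitely many poles.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume that $z_0=0$. Suppose (a). By Lemma~\ref{lem:growth}, $f$ has exponential type. We make the standard substitution $f_1:=f+g$ and $f_2:=\rmi(f-g)$ (cf.~\cite{CLS}), for which $\Im(f_1\overline{f_2})=\abs g^2-\abs f^2$. If $f_1=0$, then (b) holds with $P=\rmi$.

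Otherwise, Proposition~\ref{prop:dependent} gives a nontrivial relation $\sum c_iF_i=0$ among the functions $\rme^{az}f_1$ and $\rme^{az}f_2$. Each $F_i\overline{f_1}$ is real at all but finitely many points of $L$. So $f_1\sum(\Re c_i)F_i$ and $f_1\sum(\Im c_i)F_i$ vanish at all but finitely many points of $L$. Being of exponential type, they vanish identically. Thus $P_1f_1+P_2f_2=0$ for some $P_1,P_2\in\calP(L)$ with real coefficients, not both zero. This is (b) with $P=\rmi P_1-P_2$.

Suppose (b), and write $P=R_1+\rmi R_2$, where $R_1,R_2$ have real coefficients. If $a_1,a_2$ is a basis of $L^\circ$, then $R_1,R_2$ are real Laurent polynomials in $\rme^{a_1z}$ and $\rme^{a_2z}$. Cancelling their greatest common divisor preserves (b). Coprime Laurent polynomials in two variables have finitely many common zeroes, and $z\mapsto(\rme^{a_1z},\rme^{a_2z})$ is injective. So $P$ and $P^\sharp$ now have finitely many common zeroes. These are the only possible poles of $\varphi:=g/P=f/P^\sharp$, which proves (c).

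Finally, (c) gives $\abs f=\abs g$ at each point of $L$ that is not a pole of $\varphi$.
\end{proof}

In the next statement, we call $g$ \emph{determined} if $f\sim g$ for every entire $f$ with $\ltau(f)<\pi/(2A)$ and $\abs f=\abs g$ on $\Lambda=z_0+L$.

\begin{corollary}\label{cor:diagram}
Let $K\subset\bbC$ be nonempty, compact and convex. There is a function $g$ of exponential type with $I_g=K$ that is not determined if and only if
\[
K=K'+\Pi,
\]
where $K'$ is compact and convex and $\Pi$ is the convex hull of a finite set of at least two points of $\frac\pi AL$. In particular:
\begin{enumerate}
\item $g$ is determined if the boundary of $I_g$ contains no segment of length $\pi/w(\Lambda)$;
\item all functions of exponential type at most $\kappa$ are determined if and only if $2\kappa\,w(\Lambda)<\pi$.
\end{enumerate}
\end{corollary}

\begin{proof}
Assume that $z_0=0$. If $g\neq0$ is not determined, then Theorem~\ref{thm:lattice}(c) holds with a sum $P$ of at least two terms, since a single term gives $f\sim g$. Choose a polynomial $p\ne0$ such that $p\varphi$ is entire. Then $p\varphi=pg/P$ has exponential type, and Section~\ref{sec:aux} gives $I_g=I_{pg}=I_{p\varphi}+I_P$. The set $I_P$ has the required form.

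Conversely, choose $\varphi$ of exponential type with $I_\varphi=K'$. Choose $P\in\calP(L)$ with $I_P=\Pi$ and with two coefficients equal to $1$ and $\rmi$. Then $g=\varphi P$ has diagram $K$, and $f=\varphi P^\sharp\not\sim g$ has the same modulus on $L$.

By \eqref{eq:wlattice}, every edge of $\Pi$ has length at least $\pi\delta/A=\pi/w(\Lambda)$, and a translate of that edge lies in the boundary of $K'+\Pi$. This gives item~1 and the sufficiency in item~2 (the zero function is determined by Lemma~\ref{lem:growth}). For the necessity, take for $K$ the segment centred at the origin that is spanned by a shortest vector of $\frac\pi AL$.
\end{proof}

\begin{remark}[Comparison with the two-ray condition]
In \cite{W}, the two sequences serve to show that $\abs f=\abs g$ on two parallel lines at distance $a$. Once this is known, Schwarz reflection extends the equality to a grating of spacing $a$, which contains a shifted square lattice of width $a$. Since $f$ has exponential type, Corollary~\ref{cor:diagram} gives $f\sim g$ when $2\kappa a<\pi$, as in \cite{W}. Our results show that this last inequality can be replaced by $d(g)<1/a$, or by the absence of a segment of length $\pi/a$ in the boundary of $I_g$.
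\end{remark}

\subsection{Applications to Gabor phase retrieval}\label{sec:gabor}

We identify $\bbR^2$ with $\bbC$. By \eqref{eq:bargmann}, we have $\ltau(\calB f)\le\pi/2$ for every $f\in L^2(\bbR)$. Equality of Gabor magnitudes on $\Lambda$ means equality of the moduli of the Bargmann transforms on $\overline\Lambda$, and reflection preserves both density and width. So Theorem~\ref{thm:main} and Corollary~\ref{cor:diagram} give the following.

\begin{corollary}
Let $\Lambda\subset\bbR^2$ be uniformly discrete with $D^-(\Lambda)>1$, and let $g\in L^2(\bbR)$ be nonzero. Assume one of the following:
\begin{enumerate}
\item the number $n(r)$ of zeroes of $\calB g$ in $B_r$, counted with multiplicity, satisfies $\limsup n(r)/r<1/w(\Lambda)$;
\item $\calB g$ satisfies condition (ii) or (iii) of Theorem~\ref{thm:main};
\item $\Lambda$ is a shifted lattice, $\calB g$ has exponential type, and the boundary of $I_{\calB g}$ contains no segment of length $\pi/w(\Lambda)$.
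\end{enumerate}
Then every $f\in L^2(\bbR)$ with $\abs{\calG f}=\abs{\calG g}$ on $\Lambda$ satisfies $f\sim g$.
\end{corollary}

Item~1 covers all signals $p(t)\rme^{-bt^2+ct}$ with $p$ a polynomial and $\Re b>0$. Their Bargmann transforms have finitely many zeroes, but have exponential type only if $b=\pi$.

Item~2 covers every finite linear combination of time-frequency shifted Hermite functions whose shifts lie in a disc of diameter less than $1/w(\Lambda)$. Indeed, the Bargmann transform is then a sum $\sum p_k(z)\rme^{a_kz}$ whose exponents lie in a disc of diameter less than $\pi/w(\Lambda)$.

\subsection{On the sharpness of the hypotheses}\label{sec:sharp}

We use the counterexamples of \cite{AW} in the form given in \cite{W}.

\begin{proposition}\label{prop:sharp}
Suppose that $\Lambda$ lies in a grating of spacing $a=w(\Lambda)$, as every shifted lattice does. Then there are $f\not\sim g$ of exponential type $\kappa$ and of completely regular growth such that $\abs f=\abs g$ on $\Lambda$ and
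\[
d(g)=1/w(\Lambda),\qquad\per(I_g)=2\pi/w(\Lambda),\qquad2\kappa\,w(\Lambda)=\pi .
\]
\end{proposition}

\begin{proof}
After a rigid motion, the grating is $a\bbZ+\rmi\bbR$. Take for $f$ and $g$ the functions $\sin(\pi/4\pm\pi z/(2a))$. Their moduli agree on the grating because $\abs{\sin(x+\rmi y)}^2=\sin^2x+\sinh^2y$. Their zeroes form two disjoint arithmetic progressions with step $2a$. Their indicator diagram is a segment of length $\pi/a$ centred at the origin.
\end{proof}

\begin{remark}
\begin{enumerate}
\item The constants remain sharp if $w(\Lambda)$ is replaced by the bound $2\rho$ from \eqref{eq:cover}. The lattices $a\bbZ+\rmi\epsilon\bbZ$, $0<\epsilon\le a$, have width $a$, and their covering radii tend to $a/2$ as $\epsilon\to0$.
\item Let $\Lambda$ be uniformly discrete with $D^-(\Lambda)>0$ and $w(\Lambda)>0$. Every weak limit $\Lambda'$ of translates of $\Lambda$, in the sense of \cite{Beurling}, satisfies $D^-(\Lambda')\ge D^-(\Lambda)$ and $w(\Lambda')\le w(\Lambda)$. By compactness, one such limit lies in a grating of spacing $w(\Lambda)$. So for every such $\Lambda$, the bounds in Theorem~\ref{thm:main} are the exact thresholds for uniqueness on all weak limits of translates of $\Lambda$. They need not be necessary for uniqueness on $\Lambda$ alone.
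\end{enumerate}
\end{remark}

\end{document}
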